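\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\qedin}[1]{\hfill{\it Q.e.d. in #1}\medskip}

\begin{document}

\title{{\bf On the Betti numbers of Segre embeddings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $d\geq 3$ the line bundle $\cO(1,\dots,1)$ on $(\PP^1)^d$ satisfies Property $N_3$ but not Property $N_4$, and it is known which of its graded Betti numbers vanish. We find the leading term of every graded Betti number as $d\to\infty$. For all $d$ and all $q\geq2$ we compute exactly the $2^{q-2}$ Koszul groups at the start of row $q$ of the Betti table. We also determine the nonlinear fourth syzygies of every Segre embedding, and we show that a product of two projective varieties satisfies Property $N_3$ if and only if both factors do.
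\end{abstract}

\section{Introduction}

We work over $\CC$. Given a very ample line bundle $L$ on a projective variety $Y$, put $V=H^0(Y,L)$ and
\[
K_{p,q}(Y)=\Tor_p^{\Sym V}\Bigl(\bigoplus_{n\geq0} H^0(Y,L^n),\CC\Bigr)_{p+q}
\]
(see \cite{Gr}). The groups with a fixed $q$ form {\em row $q$} of the Betti table. The bundle $L$ has {\em Property $N_m$} of Green-Lazarsfeld when $K_{p,q}(Y)=0$ for all $p\leq m$ and $q\geq2$. We write $M_Y$ for the kernel of the evaluation map $V\otimes\cO_Y\to L$.

A product of projective spaces $Y=\prod\PP(E_i)$ will always be embedded by $L_Y=\cO(1,\dots,1)$, whose space of sections is $V_Y=\bigotimes E_i$. The earlier results closest to ours are the following.

\medskip
{\it Vanishing and nonvanishing:}

\begin{theorem}\label{Ru} {\bf (Rubei)} \cite{Ru1}, \cite{Ru2}.
A product of at least three projective spaces of positive dimension satisfies Property $N_p$ exactly when $p\leq3$.
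\end{theorem}

The first of these papers treats $(\PP^1)^d$. For two factors Property $N_3$ also holds, and the whole resolution is known \cite{La}, \cite{PW}.

\begin{theorem}\label{ORS} {\bf (Oeding-Raicu-Sam)} \cite{ORS}.
We have $K_{p,q}((\PP^1)^d)\neq0$ exactly when $0\leq q\leq d-1$ and $2^{q+1}-2\leq p+q\leq 2^d-2^{d-q}$.
\end{theorem}

{\it The nonzero groups:} Snowden \cite{Sn} proved that the $p$-th syzygies of all Segre embeddings are encoded by a rational function. Using Theorem \ref{Ru} and an Euler characteristic, he computed it for $p\leq3$ and in part for $p=4$. The first group left undetermined there is $K_{4,2}$.

\medskip
{\it Other factors:} it is shown in \cite{Ru1} that the failure of Property $N_p$ passes from a factor to a product. In the opposite direction, Veer \cite{Ve} showed for Hibi rings that $N_2$ is preserved by the product with $\PP^n$, and $N_3$ by the product with $\PP^1$.

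\medskip
Theorems \ref{Ru} and \ref{ORS} locate the nonlinear syzygies of $(\PP^1)^d$. Our main result describes and counts them. Put
\[
b_{p,q}(d)=\dim K_{p,q}((\PP^1)^d),\qquad s_q=2^{q+1}-2 .
\]
For $I\subset\{1,\dots,d\}$, let $X_I$ be the product of the factors of $(\PP^1)^d$ indexed by $I$, let $Y_I$ be the product of the remaining ones, and let $V_I=V_{X_I}$. In Section 2 we show:

\begin{theorem}\label{main}
Let $q\geq2$ and $d\geq q+1$, and write $p+q=s_q+j$. If $j<0$, then $b_{p,q}(d)=0$. Moreover:

a) If $0\leq j<2^{q-2}$, restriction to the fibres of the projections onto the $Y_I$ gives an $SL_2^d$-equivariant isomorphism
\[
K_{p,q}((\PP^1)^d)\ \cong\bigoplus_{|I|=q+1}H^0\bigl(Y_I,\ \Lambda^j(V_I\otimes M_{Y_I})\otimes L_{Y_I}^{s_q}\bigr),
\]
and
\[
b_{p,q}(d)=\binom d{q+1}\sum_{i=0}^j(-1)^i\binom{2^d}{j-i}\binom{2^{q+1}+i-1}{i}(2^{q+1}+i-1)^{d-q-1}.
\]

b) For every fixed $j\geq0$, as $d\to\infty$,
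\[
b_{p,q}(d)=\binom d{q+1}\,(2^{q+1}-1)^{d-q-1}\binom{2^d}{j}\,\Bigl(1+O\bigl((2/3)^d\bigr)\Bigr).
\]
\end{theorem}

For $q=1$, a dimension count in the Koszul complex gives $b_{p,1}(d)\sim p\binom{2^d}{p+1}$. So b) supplies the leading term of all the remaining Betti numbers. We do not determine the whole table for a fixed $d$. The range in a) is optimal up to a factor $4$, since the restriction map can fail to be injective at $j=2^q-2$ (Remark \ref{range}). We do not know what happens between these two bounds.

Gorenstein duality gives $b_{p,q}(d)=b_{2^d-d-1-p,\,d-1-q}(d)$. Hence a) also computes the last $2^{d-q-3}$ nonzero entries of row $q$, for $1\leq q\leq d-3$. We record two special cases.

\begin{corollary}
For $d\geq3$ we have $b_{4,2}(d)=\binom d3\,7^{d-3}$. For $d\geq4$ and $p\geq2^{d-1}-2^{d-4}$ we have $b_{p,1}(d)=d\,p\binom{2^{d-1}}{p+1}$.
\end{corollary}

In Section 3 we compute $K_{4,2}$ for factors of any dimension. Here $S_\lambda$ denotes a Schur functor.

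\begin{theorem}\label{K42}
As a representation of $\prod GL(E_i)$, the group $K_{4,2}(\PP(E_1)\times\dots\times\PP(E_d))$ is
\[
\bigoplus_{|I|=2}\Bigl(\bigotimes_{i\in I}S_{(2,2,2)}E_i\otimes\bigotimes_{i\notin I}S^6E_i\Bigr)\ \oplus\
\bigoplus_{|I|=3}\Bigl(\bigotimes_{i\in I}S_{(3,3)}E_i\otimes\bigotimes_{i\notin I}S^6E_i\Bigr).
\]
\end{theorem}

For $\PP^2\times\PP^2\times\PP^1$ this gives dimension $7+100=107$, in agreement with the computer calculation in \cite{ORS}.

Finally, in Section 4 we extend the positive part of Theorem \ref{Ru} to arbitrary factors. Say that $L$ has {\em Property $Q_m$} if $K_{p,q}=0$ whenever $p\leq m$ and $p<q^2$. For $m\leq3$ this is the same as Property $N_m$.

\begin{theorem}\label{prod}
Let $L_1,L_2$ be very ample line bundles on projective varieties $Y_1,Y_2$, and let $m\geq0$. Then $L_1\boxtimes L_2$ has Property $Q_m$ if and only if both $L_1$ and $L_2$ have it. In particular, for $p\leq3$, a product satisfies Property $N_p$ if and only if each factor does.
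\end{theorem}

The last statement is false for $p=4$, as $\PP^2\times\PP^2$ shows.

\section{Proof of Theorem \ref{main}}

We start with some standard facts. An exact sequence of vector bundles $0\to{\cal A}\to V\otimes\cO\to{\cal B}\to0$ gives exact complexes
\begin{equation}\label{kos}
0\to\Lambda^n{\cal A}\to\Lambda^nV\otimes\cO\to\Lambda^{n-1}V\otimes{\cal B}\to\dots\to S^n{\cal B}\to0 .
\end{equation}
Let $X$ be a product of projective spaces. The nonnegative powers of $L_X$ have no higher cohomology, so (\ref{kos}) yields
\[
H^q_k(X):=H^q(X,\Lambda^kM_X)=K_{k-q,q}(X).
\]

Now suppose $X=X'\times Y$, and let $\pi:X\to Y$ be the projection. The exact sequence
\begin{equation}\label{seq}
0\to V_{X'}\otimes \pi^*M_Y\to M_X\to M_{X'}\boxtimes L_Y\to0
\end{equation}
splits over every affine open subset of $Y$, because $V_Y\otimes\cO_Y\to L_Y$ splits there. Hence $\Lambda^kM_X$ has an equivariant filtration, split locally over $Y$, with quotients $\Lambda^\sigma M_{X'}\boxtimes\cE_{k,\sigma}$ for $0\leq\sigma\leq k$, where
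\[
\cE_{k,\sigma}=\Lambda^{k-\sigma}(V_{X'}\otimes M_Y)\otimes L_Y^\sigma .
\]
It follows that
\begin{equation}\label{filt}
R^r\pi_*\Lambda^kM_X\ \text{ has a filtration with quotients }\ H^r_\sigma(X')\otimes\cE_{k,\sigma}.
\end{equation}
The bundle $\cE_{k,\sigma}$ is a direct summand of a sum of copies of $M_Y^{\otimes(k-\sigma)}\otimes L_Y^\sigma$, so the next two lemmas apply to it. The first is a version for tensor powers of the inductive estimate in \cite{ORS}.

\begin{lemma}\label{van}
Let $Y=(\PP^1)^m$ and $n,\sigma\geq0$. If $H^c(Y,M_Y^{\otimes n}\otimes L_Y^\sigma)\neq0$, then $n+\sigma+2\geq2^c(\sigma+2)$.
\end{lemma}

{\it Proof.} We use induction on $m$, the case $m=0$ being clear. Write $Y=\PP^1\times Y'$. Since $M_{\PP^1}=\cO(-1)$, the sequence (\ref{seq}) filters our bundle by bundles of the form
\[
\cO(\sigma-x)\boxtimes\bigl(M_{Y'}^{\otimes(n-x)}\otimes L_{Y'}^{\sigma+x}\bigr),\qquad 0\leq x\leq n .
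\]
One of them has nonzero $H^c$, and the K\"unneth formula leaves two possibilities. If the second factor has nonzero $H^c$, then $n+\sigma+2\geq2^c(\sigma+x+2)$. Otherwise $x\geq\sigma+2$ and the second factor has nonzero $H^{c-1}$. In that case $n+\sigma+2\geq2^{c-1}(\sigma+x+2)\geq2^c(\sigma+2)$.
\qedin{Lemma \ref{van}}

Taking $\sigma=0$, we get $H^q(Y,M_Y^{\otimes k})=0$ for $k<s_q$. This settles the case $j<0$.

\begin{lemma}\label{lines}
Let $Y=(\PP^1)^m$ and let $h_i:Y\to Y_i$ be the projection that forgets the $i$-th factor. Let $\cF=M_Y^{\otimes n}\otimes L_Y^\sigma$, with $\sigma\geq0$ and $0\leq n\leq2\sigma+1$. Then the natural map
\[
H^1(Y,\cF)\longrightarrow\bigoplus_iH^0(Y_i,R^1h_{i*}\cF)
\]
is injective.
\end{lemma}

{\it Proof.} Let $e_1,\dots,e_m$ be the standard basis of ${\bf Z}^m$. The complex $K_\bullet=\bigotimes_l\,[\cO(-e_l)\to E_l\otimes\cO]$ is a left resolution of $L_Y$ with $K_0=V_Y\otimes\cO$. So the terms $P_a=K_{a+1}$, $a\geq0$, form a resolution of $M_Y$, and $Q_\bullet=P_\bullet^{\otimes n}\otimes L_Y^\sigma$ is a resolution of $\cF$.

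The term $Q_a$ is a sum of line bundles $\cO(\sigma-x_1,\dots,\sigma-x_m)$ with $x_l\geq0$ and $\sum x_l=n+a$. If such a line bundle has nonzero $H^c$, then $c$ of the $x_l$ are at least $\sigma+2$. For $c\geq2$ this forces $a\geq c(\sigma+2)-2\sigma-1>c$. Thus
\begin{equation}\label{Q}
H^c(Y,Q_a)=0\qquad\text{for } c\geq2,\ a\leq c .
\end{equation}
In particular $H^{a+1}(Y,Q_a)=0$ for $a\geq1$, so $H^1(Y,Q_0)\to H^1(Y,\cF)$ is onto.

Fix $i$ and work over an affine open subset of $Y_i$. For $l\neq i$, the complex $[\cO(-e_l)\to E_l\otimes\cO]$ is there the direct sum of $\cO(e_l)$ and a contractible complex. Hence $K_\bullet$ is the direct sum of $[\cO(-e_i)\to E_i\otimes\cO]\otimes h_i^*L_{Y_i}$ and a contractible complex. Replacing $K_0$ by $M_Y$ turns the first summand into an identity map. So $P_\bullet\to M_Y$, and with it $Q_\bullet\to\cF$, is a homotopy equivalence locally over $Y_i$. Therefore $R^1h_{i*}Q_\bullet$ is a resolution of $R^1h_{i*}\cF$.

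By the K\"unneth formula, $H^{a-1}(Y_i,R^1h_{i*}Q_a)$ is a summand of $H^a(Y,Q_a)$. By (\ref{Q}) it vanishes for $a\geq2$. Consequently the sequence
\begin{equation}\label{ex}
H^0(R^1h_{i*}Q_1)\to H^0(R^1h_{i*}Q_0)\to H^0(R^1h_{i*}\cF)
\end{equation}
is exact. Again by K\"unneth, the maps $H^1(Y,Q_a)\to\bigoplus_iH^0(R^1h_{i*}Q_a)$ are isomorphisms.

Now take a class in the kernel of the map in the statement and lift it to $H^1(Y,Q_0)$. By (\ref{ex}) the lift comes from $H^1(Y,Q_1)$, so the class is zero.
\qedin{Lemma \ref{lines}}

For the rest of this section $X=(\PP^1)^d=\prod\PP(E_i)$, $V=V_X$ and $M=M_X$.

Let $|I|=q+1$. The variety $X_I$ is arithmetically Gorenstein, with canonical bundle $L_{X_I}^{-2}$. By the self-duality of its resolution, $H^q_\sigma(X_I)$ has dimension $1$ for $\sigma=s_q$ and vanishes for all other $\sigma$, and $H^r_\sigma(X_I)=0$ for $r>q$. Let $\pi_I:X\to Y_I$ be the projection. Then (\ref{filt}) gives
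\begin{equation}\label{top}
R^q\pi_{I*}\Lambda^kM=\Lambda^{k-s_q}(V_I\otimes M_{Y_I})\otimes L_{Y_I}^{s_q},\qquad R^r\pi_{I*}\Lambda^kM=0\ \text{ for } r>q .
\end{equation}

\begin{notation}
For $|I|=q+1$ we put $G_{I,k}=H^0(Y_I,R^q\pi_{I*}\Lambda^kM)$. We write $\rho_I:H^q_k(X)\to G_{I,k}$ for the edge map of the Leray spectral sequence, and
\[
\rho^q_k(X)=(\rho_I)_I:\ H^q_k(X)\longrightarrow\bigoplus_{|I|=q+1}G_{I,k}.
\]
\end{notation}

\begin{lemma}\label{onto}
If $q\geq2$ and $k<3s_q/2$, then $\rho^q_k(X)$ is surjective.
\end{lemma}

{\it Proof.} Write $s=s_q$ and $k=s+j$. We may assume $j\geq0$.

The differentials leaving $G_{I,k}$ in the Leray spectral sequence take values in subquotients of $H^c(Y_I,R^{q+1-c}\pi_{I*}\Lambda^kM)$, $c\geq2$. Suppose one of these groups is nonzero. By (\ref{filt}) there is $\sigma$ with $H^{q+1-c}_\sigma(X_I)\neq0$ and $H^c(Y_I,\cE_{k,\sigma})\neq0$. Applying Lemma \ref{van} twice, we get $k+2\geq2^c(\sigma+2)\geq2^{q+2}$, which contradicts the hypothesis. So each $\rho_I$ is onto.

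Next, $G_{I,k}\subset\Lambda^jV\otimes\bigotimes_{i\notin I}S^sE_i$. By the Clebsch-Gordan rule, every irreducible constituent $\bigotimes_iS^{m_i}E_i$ of $G_{I,k}$ under $\prod SL(E_i)$ has $m_i\leq j$ for $i\in I$ and $m_i\geq s-j$ for $i\notin I$. Since $j<s-j$, the constituent determines $I$. The representations $G_{I,k}$ thus have pairwise no common constituent, and $\rho^q_k(X)$ is onto.
\qedin{Lemma \ref{onto}}

\begin{center}
PROOF OF PART a)
\end{center}

By (\ref{top}) and Lemma \ref{onto}, the isomorphism follows from this claim:
\[
\rho^q_k((\PP^1)^d)\ \text{ is injective for all } q\geq2,\ d\geq0,\ k<s_q+2^{q-2}.
\]
We may assume $k\geq s_q$, since otherwise the source is zero.

If $q=2$, then $k=6$. By Theorem \ref{K42}, whose proof does not use Theorem \ref{main}, the source has dimension $\binom d37^{d-3}$. So does the target, and the map is onto; hence it is injective.

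Let $q\geq3$. We argue by induction on $q$ and then on $d$, the case $d=0$ being trivial. Put $s'=s_{q-1}=2^q-2$, so that
\begin{equation}\label{kbound}
k\leq2s'+1+2^{q-2}.
\end{equation}
Write $X=X'\times\PP^1$, let $\pi$ be the projection onto the last factor, and put $\cF=\Lambda^kM$. If $d\notin I$, then $\pi=g_I\circ\pi_I$ with $g_I:Y_I\to\PP^1$. For $r=q-1,q$, consider the map of sheaves on $\PP^1$ given by the edge maps,
\[
\varphi^r:\ R^r\pi_*\cF\longrightarrow\bigoplus_{|I|=r+1,\ d\notin I}g_{I*}R^r\pi_{I*}\cF .
\]
The filtration of $\cF$ given by (\ref{seq}) splits locally over $\PP^1$. On its $\sigma$-th quotient, $\varphi^r$ becomes $\rho^r_\sigma(X')$ tensored with the identity of $\Lambda^{k-\sigma}V_{X'}\otimes\cO(2\sigma-k)$. So $\ker\varphi^r$ has an $SL(E_d)$-equivariant filtration with quotients
\[
\ker\rho^r_\sigma(X')\otimes\Lambda^{k-\sigma}V_{X'}\otimes\cO(2\sigma-k),\qquad0\leq\sigma\leq k,
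\]
and the same holds with images or cokernels in place of kernels.

Let $u\in\ker\rho^q_k(X)$.

\medskip
\underline{Step 1: $u$ lies in the subspace $H^1(\PP^1,R^{q-1}\pi_*\cF)$ of $H^q(X,\cF)$.}

The image of $u$ in $H^0(\PP^1,R^q\pi_*\cF)$ is killed by $\varphi^q$, because $\rho_I(u)=0$ for all $I$. By induction on $d$ the map $\varphi^q$ is injective. So this image is zero, and the Leray sequence gives the assertion.

\medskip
\underline{Step 2: $H^1(\varphi^{q-1})$ is injective.}

Let ${\cal N},{\cal I},{\cal C}$ be the kernel, image and cokernel of $\varphi^{q-1}$. By induction on $q$, only values $\sigma\geq s'+2^{q-3}$ occur in the filtration of ${\cal N}$. For these, (\ref{kbound}) gives $2\sigma-k\geq-1$. Hence $H^1({\cal N})=0$.

It remains to see that the connecting map $H^0({\cal C})\to H^1({\cal I})$ is zero. By Lemma \ref{onto}, only values $\sigma\geq3s'/2$ occur in ${\cal C}$. So every constituent $S^mE_d$ of $H^0({\cal C})$ has $m\geq3s'-k$. Only values $\sigma\geq s'$ occur in ${\cal I}$, so every constituent $S^mE_d$ of $H^1({\cal I})$ has $m\leq k-2s'-2$. As $q\geq3$, we have $2^{q-1}<s'$, and (\ref{kbound}) gives $k-2s'-2<3s'-k$. The connecting map is equivariant, so it vanishes.

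\medskip
\underline{Step 3: $H^1(\varphi^{q-1})$ kills $u$.}

Let $|I|=q$ and $d\notin I$, and put $\cE_I=R^{q-1}\pi_{I*}\cF$. Let
\[
u_I\in H^1(\PP^1,g_{I*}\cE_I)\subset H^1(Y_I,\cE_I)
\]
be the corresponding component of the image of $u$. By (\ref{top}) we have $R^r\pi_{I*}\cF=0$ for $r\geq q$, so there is a truncation morphism $R\pi_{I*}\cF\to\cE_I[1-q]$. Applying $Rg_{I*}$ to it and using the naturality of the Leray sequence on $\PP^1$, we see that $u_I$ is the image of $u$ under the induced map $H^q(X,\cF)\to H^1(Y_I,\cE_I)$.

For $i\notin I$, let $h_i:Y_I\to Y_{I\cup\{i\}}$ be the projection, and apply $Rh_{i*}$ to the same morphism. This shows that the image of $u_I$ in $H^0(R^1h_{i*}\cE_I)$ equals the image of $\rho_{I\cup\{i\}}(u)$, which is zero. Now $\cE_I=\Lambda^{k-s'}(V_I\otimes M_{Y_I})\otimes L_{Y_I}^{s'}$, and $k-s'\leq2s'+1$ by (\ref{kbound}). So Lemma \ref{lines} gives $u_I=0$.

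\medskip
The three steps give $u=0$, and the claim is proved.

To compute dimensions, apply (\ref{kos}) on $Y_I$ with ${\cal A}=V_I\otimes M_{Y_I}$, ${\cal B}=V_I\otimes L_{Y_I}$ and $n=j$, and twist by $L_{Y_I}^{s_q}$. No term has higher cohomology; for the first term this is Lemma \ref{van}, since $j<s_q+2$. Therefore
\[
\dim G_{I,s_q+j}=\sum_{i=0}^j(-1)^i\,\dim\Lambda^{j-i}V\cdot\dim S^iV_I\cdot h^0(Y_I,L_{Y_I}^{s_q+i}),
\]
and summing over $I$ gives the stated formula.

\begin{center}
PROOF OF PART b)
\end{center}

Put $s=s_q$ and $k=s+j$. By a) we may assume $j\geq1$. Put $w=(s+2)2^{j-1}$. We shall construct maps
\[
H^q_k(X)\to H^q_s(X)\otimes\Lambda^jV
\]
whose kernels and cokernels have dimension $O(d^{\,N}w^d)$, for some $N$ independent of $d$. This is enough. Indeed, by a) the target has dimension $\binom d{q+1}(s+1)^{d-q-1}\binom{2^d}j$, and
\[
\frac{w}{(s+1)2^j}=\frac{s+2}{2s+2}\leq\frac47<\frac23 .
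\]
The idea of treating all $d$ at once, as the graded pieces of a finitely generated module, comes from \cite{Sn}.

Identify all the $E_i$ with $E=\CC^2$, and put $[k]=\{1,\dots,k\}$ and $W=E^{\otimes k}$. For $T\subset[k]$, let $W_T$ be the quotient of $W$ obtained by symmetrizing the tensor factors indexed by $T$. For $B\subset[k]$, let $C_B(d)$ be the complex with terms
\[
C^t_B(d)=\bigoplus_{T\subset B,\ |T|=t}W_T^{\otimes d},
\]
whose differential is given by the natural surjections with the simplicial signs. This is the complex of global sections of $[V\otimes\cO\to L_X]^{\otimes B}\otimes V^{\otimes([k]\setminus B)}$. Hence
\[
H^q(C_B(d))=H^q(X,M^{\otimes B})\otimes V^{\otimes([k]\setminus B)},
\]
and this group is zero for $|B|<s$ by Lemma \ref{van}.

The projections $C_{[k]}(d)\to C_B(d)$ give a map
\[
\Phi_d:\ H^q(C_{[k]}(d))\longrightarrow\bigoplus_{|B|=s}H^q(C_B(d)).
\]
It is induced by the inclusion $M\subset V\otimes\cO$ in the factors outside $B$, and it is equivariant for the symmetric group $\mathfrak S_k$. Its alternating part is a map $H^q_k(X)\to H^q_s(X)\otimes\Lambda^jV$. So it suffices to bound the kernel and cokernel of $\Phi_d$.

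\medskip
\underline{Step 1: passing to modules.}

Let $Z$ be a vector space with $\dim Z=\dim W$. Put
\[
A=\Sym(W\otimes Z),\qquad A_T=\Sym(W_T\otimes Z)=A/J_T .
\]
Apply the exact functor $(-\otimes Z^{\otimes d})_{\mathfrak S_d}$ and sum over $d$. The complexes $C_B(d)$ become a complex ${\bf C}_B$ of finitely generated graded $A$-modules, with $A_T$ in place of $W_T^{\otimes d}$. The maps $\Phi_d$ become an $A$-linear, $GL(Z)$-equivariant map $\Phi$. We still have $H^q({\bf C}_B)=0$ for $|B|<s$.

Our functor sends the irreducible $\mathfrak S_d$-module $[\nu]$ to $S_\nu Z$. Every $\nu$ occurring in $W_T^{\otimes d}$ has at most $\dim Z$ rows, so none of them is lost. For a finite-dimensional polynomial representation $P=\bigoplus(S_\nu Z)^{\oplus n_\nu}$, where all $S_\nu Z$ are nonzero, put $\|P\|=\sum n_\nu\dim[\nu]$. Then $\dim\ker\Phi_d=\|(\ker\Phi)_d\|$, and likewise for cokernels.

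\medskip
\underline{Step 2: the support of the kernel and cokernel.}

Let $\mathfrak p$ be a prime ideal of $A$. Call $a,b\in[k]$ equivalent if the linear map $W\otimes Z\to A/\mathfrak p$ is invariant under exchanging the factors $a$ and $b$ of $W$. This is an equivalence relation, and $J_T\subset\mathfrak p$ holds exactly when $T$ lies in a single class. In cohomological degrees $\geq1$, the complex $({\bf C}_B)_{\mathfrak p}$ is therefore the direct sum of the $({\bf C}_{B\cap D})_{\mathfrak p}$ over the classes $D$. Since $q\geq2$, we get
\[
H^q({\bf C}_B)_{\mathfrak p}=\bigoplus_DH^q({\bf C}_{B\cap D})_{\mathfrak p},
\]
compatibly with the projections.

Suppose that every class has at most $s$ elements. Then both the source and the target of $\Phi_{\mathfrak p}$ reduce to the sum of the $H^q({\bf C}_D)_{\mathfrak p}$ over the classes with $|D|=s$, and $\Phi_{\mathfrak p}$ is the identity. So every prime in the support of the kernel or the cokernel of $\Phi$ contains some $J_T$ with $|T|=s+1$.

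\medskip
\underline{Step 3: the estimate.}

The kernel and cokernel of $\Phi$ are finitely generated. By Step 2 they are killed by a product, with repetitions, of ideals $J_T$ with $|T|=s+1$. So they have finite filtrations by graded $GL(Z)$-stable submodules in which each quotient is a finitely generated $A_T$-module for some such $T$. Each quotient is an image of a finite sum of modules $P\otimes A_T$, where $P$ is a finite-dimensional polynomial representation of some degree $e$.

Tensor products of polynomial representations correspond to induced representations of symmetric groups, and $\dim W_T=w$. Hence
\[
\|P\otimes(A_T)_{d-e}\|\leq\binom de\,\|P\|\,w^{d-e}.
\]
Summing finitely many such terms gives the bound $O(d^{\,N}w^d)$.

\qedin{Theorem \ref{main}}

\begin{remark}\label{range}
Let $q\geq2$, $d=q+2$ and $j=2^q-2$. Then $\rho^q_{s_q+j}(X)$ is not injective.
\end{remark}

Indeed, if $I$ is the complement of $\{i\}$, then $G_{I,s_q+j}=\Lambda^jV_I\otimes S^{2^q}E_i$. On the other hand, $H^q_{s_q+j}(X)$ is dual to $K_{2^q+1,1}(X)$. Put $U_1=E_1\otimes E_2$ and $U_2=E_3\otimes\dots\otimes E_d$. Since $X\subset\PP(U_1)\times\PP(U_2)$, the group $K_{2^q+1,1}(X)$ contains $K_{2^q+1,1}(\PP(U_1)\times\PP(U_2))$. By \cite{La} (see \cite[Section 6.1]{We}),
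\[
K_{p,1}(\PP(U_1)\times\PP(U_2))=\bigoplus_{a,b\geq0,\ a+b=p-1}S_{(a+1,1^{b+1})}U_1\otimes S_{(b+1,1^{a+1})}U_2 .
\]
For $p=2^q+1$ this is $S^{2^q-2}U_1\otimes S^2U_2$, up to determinants. Its constituents $\bigotimes S^{m_i}E_i$ are self-dual and have all $m_i\leq2^q-2$, so they occur in no $G_{I,s_q+j}$.

\section{Proof of Theorem \ref{K42}}

We need Bott's theorem on $\PP=\PP(E)$ in the following form \cite[Corollary 4.1.9]{We}. Let $\mu$ be a partition and $\sigma\geq0$. If $H^c(\PP,S_\mu M_\PP\otimes\cO(\sigma))\neq0$, then the sequence
\begin{equation}\label{bott}
\lambda=(\mu_1-1,\dots,\mu_c-1,\ \sigma+c,\ \mu_{c+1},\dots)
\end{equation}
is a partition and the group is $S_\lambda E$. In particular $|\mu|\geq c(\sigma+c+1)$. By Cauchy's formula, for any vector space $U$ the bundle $\Lambda^n(U\otimes M_\PP)$ is a sum of bundles $S_\mu M_\PP$ with $|\mu|=n$.

Let $X=\prod\PP(E_i)$ and $V=V_X$, and let $\bigotimes_iS_{\lambda^i}E_i$ be a constituent of $K_{4,2}(X)=H^2_6(X)$.

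\medskip
\underline{Step 1: each $\lambda^i$ is $(6)$, $(3,3)$ or $(2,2,2)$.}

Write $X=X'\times\PP(E_i)$. By (\ref{filt}) and the Leray spectral sequence, $\lambda^i$ has the form (\ref{bott}), with $|\mu|=6-\sigma$ and $H^{2-c}_\sigma(X')\neq0$. If $c=0$, Property $N_3$ for $X'$ forces $\sigma=6$, so $\lambda^i=(6)$. If $c=1$, then $\sigma\geq2$ and $\mu_1\geq\sigma+2$, so $\sigma=2$, $\mu=(4)$ and $\lambda^i=(3,3)$. If $c=2$, then $\sigma=0$, $\mu=(3,3)$ and $\lambda^i=(2,2,2)$.

\medskip
\underline{Step 2: a relation among the $\lambda^i$.}

We use harmonic representatives and contents of Young diagrams, as Friedman and Hanlon \cite{FH} did for chessboard complexes. Choose Hermitian metrics on the $E_i$. On $V^{\otimes6}=\bigotimes_iE_i^{\otimes6}$, let $\tau_i(a,b)$ exchange the positions $a$ and $b$ of $E_i^{\otimes6}$, and let $\tau(a,b)=\prod_i\tau_i(a,b)$.

We view the Koszul term $\Lambda^{6-t}V\otimes\bigotimes_iS^tE_i$ as the subspace of tensors that are alternating in the first $6-t$ copies of $V$ and, for each $i$, symmetric in the last $t$ copies of $E_i$. Up to a nonzero scalar, the differential symmetrizes the last $t+1$ copies of each $E_i$.

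In the isotypic component of our constituent, choose a cycle $u$ with $t=2$ and $|u|=1$ that is orthogonal to the boundaries. Then $u$ is orthogonal to $\Lambda^5V\otimes V$, so its antisymmetrization in the first five positions vanishes. This means $u=\sum_{a=1}^4\tau(a,5)u$. As $u$ is alternating in the first four positions, we obtain
\begin{equation}\label{quarter}
\langle\tau(4,5)u,u\rangle=\tfrac14 .
\end{equation}

Let $\Pi_i$ and $P_i$ be the orthogonal projections that symmetrize, in $E_i^{\otimes6}$, the positions $5,6$ and the positions $4,5,6$ respectively. Then $\Pi_iu=u$ and
\[
\Pi_i\,\tau_i(4,5)\,\Pi_i=\tfrac12(3P_i-\Pi_i).
\]
Write $u$ as an orthogonal sum $\sum_Ju_J$ over $J\subset\{1,\dots,d\}$, where $P_iu_J=0$ for $i\in J$ and $P_iu_J=u_J$ for $i\notin J$. Since $u$ is a cycle, $u_\emptyset=0$. Equation (\ref{quarter}) now reads
\[
\sum_{J\neq\emptyset}\bigl(-\tfrac12\bigr)^{|J|}\,|u_J|^2=\tfrac14 .
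\]
As $\sum|u_J|^2=1$, this forces $u_J=0$ unless $|J|=2$. Put
\[
t_i=\langle\tau_i(4,5)u,u\rangle=1-\tfrac32\sum_{J\ni i}|u_J|^2 .
\]
We conclude that
\begin{equation}\label{three}
\sum_i(1-t_i)=3 .
\end{equation}

To compute $t_i$, consider the operator
\[
\tau_i(5,6)+\sum_{a=1}^4\bigl(\tau_i(a,5)+\tau_i(a,6)\bigr).
\]
It is the sum of the transpositions of $\mathfrak S_6$ minus the sum of those of $\mathfrak S_4$. On the $[\nu]$-isotypic part of $[\lambda^i]$ for $\mathfrak S_4$, it therefore acts by the sum of the contents (column minus row) of the two boxes of $\lambda^i/\nu$. Since $u$ is fixed by $\tau_i(5,6)$, Pieri's rule allows only horizontal strips $\lambda^i/\nu$. Since $\lambda^i$ is a rectangle, the strip consists of the last two boxes of the last row.

Applying the operator to $u$ and pairing with $u$, we get $1+8t_i=9,\ 1,\ -3$ for $\lambda^i=(6),\ (3,3),\ (2,2,2)$ respectively. So $1-t_i=0,\ 1,\ \frac32$. By (\ref{three}), the $\lambda^i$ different from $(6)$ are either three copies of $(3,3)$ or two copies of $(2,2,2)$.

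\medskip
\underline{Step 3: the multiplicities.}

By Schur-Weyl duality, the multiplicity space of a nonzero representation $\bigotimes S_{\lambda^i}E_i$ in the Koszul complex is a complex built only from the $\mathfrak S_6$-modules $[\lambda^i]$. It does not depend on the dimensions of the $E_i$. It is also unchanged when we delete a factor with $\lambda^i=(6)$, since $[(6)]$ is the trivial module.

So the two multiplicities can be computed on $(\PP^1)^3$ and on $\PP^2\times\PP^2$. Both are arithmetically Gorenstein of codimension $4$, with last syzygy in degree $6$. In both cases $K_{4,2}$ has dimension $1$, and so both multiplicities are $1$.

\qedin{Theorem \ref{K42}}

\section{Proof of Theorem \ref{prod}}

For $a=1,2$, let $A_a=\bigoplus_{n\geq0}H^0(Y_a,L_a^n)$ and $U_a=H^0(Y_a,L_a)$. The section ring of $L_1\boxtimes L_2$ is $R=\bigoplus_n(A_1)_n\otimes(A_2)_n$.

The ``only if'' part is a form of the result on products in \cite{Ru1}. Choose $y\in Y_2$ and $g\in U_2$ with $g(y)\neq0$. The maps $f\mapsto f\otimes g^n$ and evaluation at $y$ make $A_1$ a graded algebra retract of $R$. So the Koszul complex of $A_1$ is a direct summand of that of $R$. The same holds for $A_2$.

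For the converse we take the diagonal of a bigraded resolution, a technique from \cite{CHTV}. For $\delta\geq0$, consider the $\Sym(U_1\otimes U_2)$-module
\[
D_\delta=\bigoplus_{n\geq0}S^nU_1\otimes S^{n+\delta}U_2 .
\]
Apply (\ref{kos}) on $\PP=\PP(U_2)$ with ${\cal A}=U_1\otimes M_\PP$ and ${\cal B}=U_1\otimes\cO(1)$, and twist by $\cO(\delta)$. This gives
\[
\Tor_\ell(D_\delta,\CC)_{\ell+c}=H^c\bigl(\PP,\Lambda^{\ell+c}(U_1\otimes M_\PP)\otimes\cO(\delta)\bigr).
\]
By Bott's theorem (\ref{bott}), if this group is nonzero then
\begin{equation}\label{ell}
c\geq0\qquad\text{and}\qquad\ell\geq c(c+\delta).
\end{equation}

Tensor over $\CC$ the minimal free resolutions of $A_1$ and $A_2$, and keep the components of bidegree $(n,n)$. The result is a resolution of $R$ by $\Sym(U_1\otimes U_2)$-modules. Its terms are sums of modules
\[
\bigoplus_nS^{n-i-r}U_1\otimes S^{n-i'-r'}U_2,
\]
placed in homological degree $i+i'$, where $K_{i,r}(Y_1)\neq0$ and $K_{i',r'}(Y_2)\neq0$.

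Suppose that both factors have Property $Q_m$ and that $K_{p,q}(Y_1\times Y_2)\neq0$ with $p\leq m$. Then $q\geq0$, and we must show $p\geq q^2$. One of the modules above has nonzero $\Tor_\ell$ in degree $p+q$, where $\ell=p-i-i'\geq0$. Since $i,i'\leq m$, we have $i\geq r^2\geq r$ and $i'\geq r'^2\geq r'$.

By symmetry we may assume that $\delta=i+r-i'-r'$ is nonnegative. The module is then $D_\delta(-i-r)$, so (\ref{ell}) holds with $c=q-e$, where $e=r-i'$. If $e\leq0$, then $c\geq q$ and $p\geq\ell\geq q^2$. If $e>0$, then $\delta\geq2r-2i'=2e$, and
\[
p\ \geq\ i+\ell\ \geq\ e^2+c(c+2e)\ =\ q^2 .
\]
\qedin{Theorem \ref{prod}}

\end{document}
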